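\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wcG}{\widetilde{\mathcal{G}}}
\newcommand{\wcU}{\widetilde{U}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
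\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Split embeddings and infinite loop spaces]{Split embeddings and infinite loop spaces \\ for strongly self-absorbing $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pennig and Tridimas proved that the classifying spaces of the crossed modules $\cG_A$, $P\cG_A$ and $\wcG_A$ of a strongly self-absorbing $C^*$-algebra $A$ are infinite loop spaces under the tensor product. We give a short proof. The embeddings of $A^{\otimes n}$ into $A$ as a tensor factor form an operad, which acts strictly on all three crossed modules. Its contractibility follows directly from the definition of strong self-absorption, and May's recognition principle then gives the theorem.
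\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Besides genuine actions of a discrete group $\Gamma$ on a unital $C^*$-algebra $A$, one studies cocycle actions, which are multiplicative up to coherently chosen unitaries, and $\Gamma$-kernels, which are homomorphisms $\Gamma \to \Out(A)$. Gir\'on Pacheco, Izumi and Pennig \cite{GIP} described these, up to the appropriate conjugacy, as classes in cohomology sets $H^1(\Gamma,\cG)$. The coefficients are the first two of the topological crossed modules
\[
\cG_A = \bigl(U(A) \to \Aut(A)\bigr), \quad P\cG_A = \bigl(PU(A) \to \Aut(A)\bigr), \quad \wcG_A = \bigl(\wcU(A) \to \Aut(A)\bigr),
\]
and the third enters the description of lifting obstructions. Each crossed module $\cG$ has a classifying space $\cB^D\cG$, and there is a natural map
\begin{equation}\label{eq:nat}
H^1(\Gamma,\cG) \to [\cB\Gamma,\cB^D\cG]\ .
\end{equation}

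For strongly self-absorbing $A$, Dadarlat and Pennig \cite{DP} had shown that the tensor product makes $\cB\!\Aut(A \otimes \mathcal{K})$ an infinite loop space. The same was predicted in \cite{GIP} for the classifying spaces of the three crossed modules, and was proved by Pennig and Tridimas \cite{PT}. They form a $\Gamma$-space from the diagram $n \mapsto \cG_{A^{\otimes n}}$ over the category $\bI$ of finite sets and injections, and identify its underlying space by B\"okstedt's lemma. This identification rests on the contractibility of $\Aut(A)$, on homotopical and point-set properties of unitary groups, and on a comparison of three models of the classifying space.

None of these steps is needed if a contractible operad acts on the crossed module itself. A natural candidate is Mahanta's $E_\infty$-operad of all unital $*$-homomorphisms $A^{\otimes n} \to A$ \cite[Section~3]{Mah1}. It acts on $U(A)$, but automorphisms cannot in general be pushed forward along a homomorphism. We therefore keep only the embeddings whose image is a tensor factor. An automorphism of the factor then extends by the identity on the complementary factor, and this extension is continuous in a suitable topology on the embeddings. The resulting operad is still contractible, which gives the theorem of \cite{PT} (see Theorem~\ref{thm:main}).

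\begin{thm*}
For every strongly self-absorbing $C^*$-algebra $A$, the tensor product induces infinite loop space structures on $\cB^D\cG_A$, $\cB^DP\cG_A$ and $\cB^D\wcG_A$.
\end{thm*}

Here $\wcU(A)$ is the universal cover of the identity component of $U(A)$, so we need not assume that $U(A)$ is connected. About $A$ we use only the definition. From homotopy theory we use May's recognition principle and the compatibility of geometric realisation with products.

The construction imitates the linear isometries operad of Boardman and Vogt \cite{BV}, with tensor complements in place of orthogonal complements. Our contraction adapts the one that Dadarlat and Pennig gave for $\Aut(A)$ and $\operatorname{End}(A)$ \cite[Lemma~2.2 and Theorem~2.3]{DP}. We arrange it as the standard argument for idempotent objects in a monoidal category, a point of view taken for these algebras in \cite{Mah2}.

Section~\ref{sec:prelim} fixes definitions. In Section~\ref{sec:split} we introduce the spaces of split embeddings, in Section~\ref{sec:contr} we contract them, and in Section~\ref{sec:main} we deduce the theorem. The appendix is not used in the proof. It derives the versions of the theorem for the fat realisations of \cite{GIP} and for the homotopy colimits of \cite{PT}.

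\section{Preliminaries}\label{sec:prelim}

\subsection*{Conventions}
Spaces are Hausdorff $k$-spaces, and products are taken in that category. The thin geometric realisation $|\cdot|$ of simplicial spaces stays in this category \cite{dSP} and preserves finite products \cite[Theorem~11.5]{May}. Tensor products of $C^*$-algebras are minimal, and $A^{\otimes 0} = \C$.

Since $*$-homomorphisms are contractive, pointwise convergence $\phi_i \to \phi$ can be checked on generators, is uniform on compact sets, and gives $\phi_i(x_i) \to \phi(x)$ whenever $x_i \to x$. We use these facts without comment.

\subsection{Strongly self-absorbing \texorpdfstring{$C^*$}{C*}-algebras}
We take the definition used in \cite{PT}. It is equivalent to the original one of Toms and Winter \cite{TW}, except that $\C$ is allowed; see \cite[Theorem~2.1]{DP}.

\begin{defn}\label{def:ssa}
A separable unital $C^*$-algebra $A$ is \emph{strongly self-absorbing} if there are an isomorphism $\psi \colon A \to A \otimes A$ and a continuous path $(u_t)_{t \in [0,1)}$ in $U(A \otimes A)$ such that $u_t(a \otimes 1)u_t^* \to \psi(a)$ as $t \to 1$, for every $a \in A$.
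\end{defn}

We fix such $A$, $\psi$ and $(u_t)$ throughout. The centre of $A$ is trivial. Indeed, $\psi(z) = z \otimes 1$ for central $z$. If $w$ is central, then the central element $1 \otimes w$ is therefore of the form $z \otimes 1$, so $w$ is a scalar.

The letters $B$, $B'$, $D$, $D'$ always denote tensor powers $A^{\otimes n}$ with $n \geq 0$. Each of them is isomorphic to $A$ or to $\C$.

\subsection{Crossed modules and their classifying spaces}
A \emph{topological crossed module} $\cG$ is a continuous homomorphism $\partial \colon H \to G$ of topological groups with a continuous action of $G$ on $H$ by automorphisms, such that $\partial(g \cdot h) = g\partial(h)g^{-1}$ and $\partial(h) \cdot h' = hh'h^{-1}$. A morphism is a pair of continuous homomorphisms compatible with $\partial$ and the action. Morphisms $f_p \colon \cG \to \cG'$ indexed by a space $P$ form a \emph{continuous family} if the maps $P \times G \to G'$ and $P \times H \to H'$ are continuous.

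In $\cG_B$, $P\cG_B$ and $\wcG_B$ the group $G$ is $\Aut(B)$ with the point-norm topology. The group $H$ is, respectively,
\[
U(B)\ , \qquad PU(B) = U(B)/\mathbb{T}\ , \qquad \wcU(B) = \mathcal{P}(B)/\Omega_0(B)\ .
\]
Here $\mathcal{P}(B)$ is the group of paths in $U(B)$ starting at $1$, with the uniform topology, and $\Omega_0(B)$ is the subgroup of null-homotopic loops. The map $\partial$ is conjugation by the unitary, or by the endpoint of the path, and automorphisms act by evaluation. All these groups are metrisable.

The \emph{Duskin nerve} $N^D\cG$ is the simplicial space whose $n$-simplices are the families $g_{ij} \in G$, $h_{ijk} \in H$, for $0 \leq i \leq j \leq k \leq n$, that satisfy $g_{ii} = 1$, $h_{iij} = h_{ijj} = 1$ and
\[
g_{ij}g_{jk} = \partial(h_{ijk})g_{ik}\ , \qquad (g_{ij} \cdot h_{jkl})\,h_{ijl} = h_{ijk}h_{ikl}\ .
\]
Its simplicial maps are given by reindexing. (Other ordering conventions make no difference below.) There is also the ordinary nerve $N\cG$ of the groupoid with objects $G$ and arrows $(h,g) \colon g \to \partial(h)g$. It is a simplicial group with $N_n\cG \cong H^n \times G$ as a space, so $|N\cG|$ is a group. Following \cite{PT}, put
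\[
\cB^D\cG = |N^D\cG| \qquad \text{and} \qquad \cB^2\cG = \bigl|N|N\cG|\bigr|\ .
\]

\begin{lemma}\label{lem:B}
Let $\cX$ be $\cB^D$ or $\cB^2$. The functor $\cX$ takes values in path-connected spaces and preserves finite products. A continuous family of morphisms $\cG \to \cG'$ indexed by $P$ induces a continuous map $P \times \cX\cG \to \cX\cG'$.
\end{lemma}
\begin{proof}
In both cases we realise a simplicial space with a single vertex, so the result is path-connected. Nerves and realisation preserve finite products. Morphisms act on nerves entry by entry, so a continuous family gives a map of simplicial spaces $P \times N^D\cG \to N^D\cG'$, with $P$ constant. Its realisation is the required map. For $\cB^2$, apply this argument to each of the two nerves in turn.
\end{proof}

\subsection{Operads and the recognition principle}
Operads and their actions are as in \cite[Section~1]{May}. In particular $\cO(0)$ is a point, which selects the base point of every $\cO$-space. An \emph{infinite loop space} is a based space weakly equivalent to the zeroth space of an $\Omega$-spectrum.

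\begin{thm}[May {\cite[Theorem~14.4]{May}}]\label{thm:may}
Let $\cO$ be an operad all of whose spaces are contractible, and let $X$ be a path-connected $\cO$-space. Then a chain of weak equivalences joins $X$ to the zeroth space of a connective $\Omega$-spectrum. The spectrum and the chain are natural in $X$. Up to homotopy, loop addition corresponds to the multiplication given by any point of $\cO(2)$.
\end{thm}

May assumes in addition that the symmetric groups act freely on $\cO$ and that base points are nondegenerate. To arrange both, let $|\Sing(\cO \times \mathcal{C}_\infty)|$ act on $|\Sing X|$, where $\mathcal{C}_\infty$ is the little cubes operad and $\Sing$ is the singular simplicial set.

\section{Topological properties of split embeddings}\label{sec:split}
We now define the embeddings along which automorphisms can be pushed forward, and check that the operations on them are continuous.

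\begin{defn}
A unital $*$-homomorphism $\phi \colon B \to D$ is a \emph{split embedding} if there is a unital $C^*$-subalgebra $C_\phi \subseteq D$ such that $b \otimes c \mapsto \phi(b)c$ extends to a $*$-isomorphism $B \otimes C_\phi \to D$. We call $C_\phi$ the \emph{complement} of $\phi$, and write $\cS(B,D)$ for the set of split embeddings.
\end{defn}

Isomorphisms are split, with complement $\C 1$. The unit map $\C \to D$ is split, with complement $D$.

The complement is unique, because it is the commutant of $\phi(B)$ in $D$. To see this, let $x \in B \otimes C_\phi$ commute with $B \otimes 1$ and fix a state $\rho$ of $B$. For each state $\omega$ of $C_\phi$ the slice $(\id \otimes\, \omega)(x)$ is central in $B$, so it equals the scalar $(\rho \otimes \omega)(x)$. Product states separate points, hence $x = 1 \otimes (\rho \otimes \id)(x)$.

\begin{defn}
Give $\cS(B,D)$ the coarsest topology in which the evaluations $\phi \mapsto \phi(b)$ are continuous and the set $\{\phi : C_\phi \cap V \neq \emptyset\}$ is open for each open $V \subseteq D$.
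\end{defn}

This topology is Hausdorff, and it is second countable since $B$ and $D$ are separable. Continuity can therefore be tested on sequences. We have $\phi_i \to \phi$ if and only if
\begin{enumerate}[(a)]
\item $\phi_i(b) \to \phi(b)$ for every $b \in B$, and
\item every $c \in C_\phi$ is the limit of a sequence $c_i \in C_{\phi_i}$.
\end{enumerate}
Condition (b) says that $\dist(c,C_{\phi_i}) \to 0$, so it can be checked on a set with dense linear span in $C_\phi$. \emph{If the limit $\phi$ is an isomorphism, then \textup{(b)} is automatic.}

\begin{lemma}\label{lem:cat}
Composites and tensor products of split embeddings are split, and both operations are jointly continuous.
\end{lemma}
\begin{proof}
For $\chi \in \cS(B',B)$ and $\phi \in \cS(B,D)$ we have $D \cong B \otimes C_\phi \cong B' \otimes C_\chi \otimes C_\phi$. Thus $\phi\chi$ is split, and $C_{\phi\chi}$ is the closed span of the elements $\phi(d)c$ with $d \in C_\chi$ and $c \in C_\phi$. Likewise, the tensor product of any two split embeddings $\phi$ and $\chi$ is split, with complement $C_\phi \otimes C_\chi$.

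Let $\phi_i \to \phi$ and $\chi_i \to \chi$. Condition (a) is clear for both operations. For (b), choose $c_i \in C_{\phi_i}$ and $d_i \in C_{\chi_i}$ with $c_i \to c$ and $d_i \to d$. Then $\phi_i(d_i)c_i \to \phi(d)c$ in the first case, and $c_i \otimes d_i \to c \otimes d$ in the second.
\end{proof}

\begin{const}
For $\phi \in \cS(B,D)$ and $\alpha \in \Aut(B)$, let $\phi_*\alpha \in \Aut(D)$ correspond to $\alpha \otimes \id$ under $D \cong B \otimes C_\phi$. It is the unique automorphism with
\begin{equation}\label{eq:char}
(\phi_*\alpha) \circ \phi = \phi \circ \alpha \qquad \text{and} \qquad (\phi_*\alpha)|_{C_\phi} = \id\ .
\end{equation}
The map $\phi_*$ is a group homomorphism, and it is conjugation by $\phi$ when $\phi$ is an isomorphism. Moreover,
\begin{equation}\label{eq:rules}
\phi_*\Ad_u = \Ad_{\phi(u)}\ , \qquad (\phi\chi)_*\alpha = \phi_*\chi_*\alpha\ , \qquad (\phi \otimes \chi)_*(\alpha \otimes \beta) = \phi_*\alpha \otimes \chi_*\beta\ .
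\end{equation}
In each case the right-hand side has the properties \eqref{eq:char} that characterise the left-hand side, by the description of the complements in the last proof.
\end{const}

\begin{lemma}\label{lem:family}
The pairs $(\phi,\phi_*)$ induce continuous families of morphisms $\cG_B \to \cG_D$, $P\cG_B \to P\cG_D$ and $\wcG_B \to \wcG_D$, indexed by $\phi \in \cS(B,D)$.
\end{lemma}
\begin{proof}
The map $\phi$ preserves scalars and, applied pointwise, null-homotopic loops. So it induces homomorphisms on $U$, $PU$ and $\wcU$. The first equations in \eqref{eq:char} and \eqref{eq:rules} say that, together with $\phi_*$, these are compatible with the action and with $\partial$.

By (a), the maps $\cS(B,D) \times U(B) \to U(D)$ and $\cS(B,D) \times \mathcal{P}(B) \to \mathcal{P}(D)$ are continuous. A quotient homomorphism of topological groups is open, so its product with the identity of $\cS(B,D)$ is a quotient map. This gives continuity on $PU$ and $\wcU$.

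Finally, let $\phi_i \to \phi$ and $\alpha_i \to \alpha$, and put $\beta_i = \phi_{i*}\alpha_i$. For $b \in B$, and for $c \in C_\phi$ with $c_i$ as in (b), equation \eqref{eq:char} gives
\[
\norm{\beta_i(\phi(b)) - \phi_i(\alpha_i(b))} = \norm{\phi(b) - \phi_i(b)} \to 0\ , \qquad \norm{\beta_i(c) - c} \leq 2\norm{c - c_i} \to 0\ .
\]
Since $\phi_i(\alpha_i(b)) \to \phi(\alpha(b))$, the automorphisms $\beta_i$ converge to $\phi_*\alpha$ on $\phi(B)$ and on $C_\phi$. These subalgebras generate $D$.
\end{proof}

\section{A proof of contractibility}\label{sec:contr}
This is where the path $(u_t)$ of Definition~\ref{def:ssa} enters. By Lemma~\ref{lem:cat}, we may compose and tensor paths of split embeddings freely.

\begin{prop}\label{prop:contr}
The space $\cS(A^{\otimes m},A^{\otimes n})$ is contractible for all $m \geq 0$ and $n \geq 1$.
\end{prop}
\begin{proof}
For $m = 0$ it is a point. For $m \geq 1$, composition with isomorphisms identifies it with $\cS(A,A)$.

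Let $l, r \in \cS(A,A \otimes A)$ be given by $l(a) = a \otimes 1$ and $r(a) = 1 \otimes a$. The isomorphisms $\theta_t = \psi^{-1} \circ \Ad_{u_t}$ form a continuous path in $\cS(A \otimes A,A)$, since (b) is automatic for them. By Definition~\ref{def:ssa}, $\theta_t l \to \id_A$ pointwise as $t \to 1$. The limit is an isomorphism, so this convergence holds in $\cS(A,A)$. Writing $\theta = \theta_0$, we obtain a path $\theta l \simeq \id_A$, and hence a path $l \simeq \theta^{-1}$.

Let $\tau$ be the flip of $A \otimes A$ and put $\beta = \theta\tau\theta^{-1} \in \Aut(A)$. Then there is a path
\[
r\beta = \tau l\beta \simeq \tau\theta^{-1}\beta = \theta^{-1} \simeq l\ .
\]
Every $\phi \in \cS(A,A)$ satisfies $(\phi \otimes \id)l = l\phi$ and $(\phi \otimes \id)r = r$. Our paths do not depend on $\phi$, so they give homotopies of self-maps of $\cS(A,A)$:
\[
\phi \ \simeq\ \theta l\phi \ =\ \theta(\phi \otimes \id)l \ \simeq\ \theta(\phi \otimes \id)r\beta \ =\ \theta r\beta\ .
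\]
The last map is constant.
\end{proof}

\section{Infinite loop space structures on \texorpdfstring{$\cB^D\cG_A$, $\cB^DP\cG_A$ and $\cB^D\wcG_A$}{the classifying spaces}}\label{sec:main}
From now on $\cH_B$ stands for any one of $\cG_B$, $P\cG_B$ and $\wcG_B$, and $\cX$ stands for $\cB^D$ or $\cB^2$. Tensoring automorphisms, unitaries and paths of unitaries defines a morphism of crossed modules
\begin{equation}\label{eq:tensor}
\otimes \colon (\cH_A)^n \to \cH_{A^{\otimes n}}\ .
\end{equation}

\begin{defn}
The \emph{operad of split embeddings} has the spaces $\cE(n) = \cS(A^{\otimes n},A)$ for $n \geq 0$. The symmetric groups permute the tensor factors, the unit is $\id_A$, and the composition is
\[
(\phi;\chi_1,\dots,\chi_n) \mapsto \phi \circ (\chi_1 \otimes \dots \otimes \chi_n)\ .
\]
\end{defn}

The composition is well defined and continuous by Lemma~\ref{lem:cat}, and $\cE(0)$ is a point. The operad axioms hold as in the endomorphism operad of any object of a symmetric monoidal category.

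\begin{prop}\label{prop:action}
The operad $\cE$ acts on $\cH_A$ by continuous families of morphisms $(\cH_A)^n \to \cH_A$. Consequently it acts on $\cX\cH_A$.
\end{prop}
\begin{proof}
For $\phi \in \cE(n)$, compose \eqref{eq:tensor} with the morphism of Lemma~\ref{lem:family}. This is a continuous family, given on automorphisms and on unitaries by
\begin{align*}
\phi \cdot (\alpha_1,\dots,\alpha_n) &= \phi_*(\alpha_1 \otimes \dots \otimes \alpha_n)\ ,\\
\phi \cdot (v_1,\dots,v_n) &= \phi(v_1 \otimes \dots \otimes v_n)\ .
\end{align*}
For $n = 0$ it selects the neutral elements.

On unitaries the unit, associativity and equivariance axioms are immediate, and they pass to $PU(A)$ and $\wcU(A)$. On automorphisms the unit axiom is $\id_* = \id$, and associativity follows from the last two rules in \eqref{eq:rules}. Equivariance holds because $(\phi\sigma)_* = \phi_*\sigma_*$ for a permutation $\sigma$ of the tensor factors, and conjugation by $\sigma$ permutes the $\alpha_i$.

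By Lemma~\ref{lem:B} we get continuous maps $\cE(n) \times (\cX\cH_A)^n \to \cX\cH_A$. They satisfy the same axioms, since $\cX$ is a product-preserving functor.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a strongly self-absorbing $C^*$-algebra and let $\cX$ be $\cB^D$ or $\cB^2$. Then $\cX\cG_A$, $\cX P\cG_A$ and $\cX\wcG_A$ are infinite loop spaces. Up to homotopy, the multiplication on each of them is
\[
\cX\cH_A \times \cX\cH_A \xrightarrow{\ \otimes\ } \cX\cH_{A \otimes A} \xrightarrow{\ \cong\ } \cX\cH_A\ ,
\]
where the second map is induced by any isomorphism $A \otimes A \to A$. The canonical maps $\cX\wcG_A \to \cX\cG_A \to \cX P\cG_A$ are infinite loop maps.
\end{thm}
\begin{proof}
The spaces $\cE(n)$ are contractible by Proposition~\ref{prop:contr}. The space $\cX\cH_A$ is path-connected by Lemma~\ref{lem:B} and is an $\cE$-space by Proposition~\ref{prop:action}. So Theorem~\ref{thm:may} applies. An isomorphism $A \otimes A \to A$ is a point of $\cE(2)$, and it acts by the displayed map. The morphisms $\wcG_A \to \cG_A \to P\cG_A$ commute with the action of $\cE$, so they induce maps of spectra.
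\end{proof}

For a discrete group $\Gamma$ the space $\cB\Gamma$ is a CW-complex, so $[\cB\Gamma,-]$ takes weak equivalences to bijections. We thus also recover the following consequence from \cite{PT}.

\begin{cor}
For $\cG = \cG_A$, $P\cG_A$ or $\wcG_A$, the target of \eqref{eq:nat} is the zeroth group of a generalised cohomology theory evaluated on $\cB\Gamma$. Its addition is induced by the tensor product.
\end{cor}

\begin{rem}
Our spectra come from a different machine than those of \cite{PT}. The theorem does not require the two constructions to be compared, and we do not compare them.
\end{rem}

\section{Appendix (Other models of the classifying spaces)}
In \cite{GIP} the classifying spaces are the fat realisations of $N^D\cG$ and of $N|N\cG|$. The theorem holds for these as well.

\begin{prop}
Let $X_\bullet$ be $N^D\cH_A$ or $N|N\cH_A|$. Then the fat realisation $\norm{X_\bullet}$ is an infinite loop space.
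\end{prop}
\begin{proof}
Put $X'_n = |\Sing X_n|$ and consider the maps $\norm{X_\bullet} \leftarrow \norm{X'_\bullet} \to |X'_\bullet|$. The first is a weak equivalence, since fat realisation preserves levelwise weak equivalences \cite[Theorem~2.2]{ERW}. The second is one because the degeneracies of $X'_\bullet$ are inclusions of subcomplexes, hence closed cofibrations \cite[Proposition~A.1]{Seg}. The operad $\cE$ acts levelwise on $X_\bullet$, so $|\Sing\cE|$ acts on the path-connected space $|X'_\bullet|$. Now apply Theorem~\ref{thm:may}.
\end{proof}

The formulation in \cite[Section~4]{PT} also involves a homotopy colimit. Let $\bI$ be the category of the sets $\mathbf{n} = \{1,\dots,n\}$, $n \geq 0$, and injections. An injection $f \colon \mathbf{m} \to \mathbf{n}$ gives a split embedding $A^{\otimes m} \to A^{\otimes n}$, which puts the $i$th factor in position $f(i)$. Hence $Y(\mathbf{n}) = \cB^2\cH_{A^{\otimes n}}$ for $n \geq 1$ and $Y(\mathbf{0}) = *$ define a functor on $\bI$. It is the one considered in \cite{PT}.

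\begin{prop}
The inclusion $\cB^2\cH_A = Y(\mathbf{1}) \to \hocolim_{\bI} Y$ is a weak equivalence. In particular, $\hocolim_{\bI} Y$ is an infinite loop space.
\end{prop}
\begin{proof}
Let $\bJ \subset \bI$ be the full subcategory of non-empty sets. By Proposition~\ref{prop:contr}, the split embedding given by a morphism $f$ of $\bJ$ is joined by a path to an isomorphism. By Lemmas~\ref{lem:family} and~\ref{lem:B}, the map $Y(f)$ is then homotopic to a homeomorphism.

What remains is the usual argument for B\"okstedt's lemma. The space $\hocolim_\bI Y$ is the classifying space of the topological category of pairs $(\mathbf{n},y)$ with $y \in Y(\mathbf{n})$. Adjoining a last point to $\mathbf{n}$ defines a functor from this category to the subcategory lying over $\bJ$. The inclusions $\mathbf{n} \subset \mathbf{n+1}$ form a natural transformation from the identity to this functor, on the category and on the subcategory. So $\hocolim_\bJ Y \to \hocolim_\bI Y$ is a homotopy equivalence. For the one-point functor the same argument gives $\cB\bJ \simeq \cB\bI$, which is contractible because $\mathbf{0}$ is initial.

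If a functor on a small category sends all arrows to homotopy equivalences, then its homotopy colimit is a quasi-fibration over the classifying space of the category \cite[Section~1, the lemma in the proof of Theorem~B]{Qui}. Thus $\hocolim_\bJ Y \to \cB\bJ$ is a quasi-fibration over a contractible base, and the inclusion of its fibre $Y(\mathbf{1})$ is a weak equivalence.
\end{proof}

\end{document}
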